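\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\me}{\mathrm{e}}

\begin{document}

\title{A short proof of the shape theorem for BBM\\ in a periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
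Addario-Berry, Arellano Arias and Lin showed that branching Brownian motion (BBM) with a periodic, H\"older continuous branching rate has an almost sure convex limit shape in Hausdorff distance. We give a short, elementary proof. We define the shape directly, as the closure of the set of velocities at which a particle sends, on average, more than one descendant from one lattice cell to another. Both halves of the theorem then follow from the supermultiplicativity of these averages. The proof uses no eigenvalue problem, change of measure or large deviation principle. It gives exponential error bounds, and it applies to bounded measurable rates. A separate short argument identifies the limit with the Wulff shape of the Fisher-KPP front speed.
\end{abstract}

\section{Introduction}

\subsection{Main result}

In \emph{binary branching Brownian motion} (BBM), particles diffuse independently in $\R^d$ and split in two at rate one. Seen on the scale $t$, the population at a large time $t$ fills out the ball of radius $\sqrt2$; see \cite{Biggins78}. Addario-Berry, Arellano Arias and Lin \cite{AAL} proved that such a \emph{shape theorem} still holds when the splitting rate varies periodically in space. The purpose of this paper is to give a simpler proof of their theorem.

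Let $Q:=[0,1)^d$. Throughout, $g:\R^d\to[0,\infty)$ is a $\Z^d$-periodic Borel function with
\begin{equation}\label{eq:hyp}
b:=\sup_{\R^d} g<\infty\qquad\text{and}\qquad \bar g:=\int_Q g(y)\,dy>0 .
\end{equation}
A \emph{$g$-BBM} starts from a single particle. Each particle moves as a standard Brownian motion until the integral of $g$ along its path exceeds an independent rate-one exponential variable. It is then replaced, on the spot, by two particles which follow the same rule independently. We keep the notation of \cite{AAL}. Thus $\cN_t$ is the set of particles alive at time $t$; for $v\in\cN_t$ and $s\le t$, $X_s(v)$ is the position at time $s$ of $v$ or of its ancestor; and $\cX_t:=\{X_t(v):v\in\cN_t\}$. We write $\PP_x$ and $\EE_x$ when the first particle starts at $x$. The Hausdorff distance is denoted by $\dH$, and $B(y,r)$ is the closed ball with centre $y$ and radius $r$.

\begin{theorem}\label{thm:shape}
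Assume \eqref{eq:hyp}. There is a compact convex set $\cW$, with $B(0,\sqrt{2\bar g})\subset\cW\subset B(0,\sqrt{2b})$, such that for every $x\in\R^d$,
\[
\PP_x\Bigl[\lim_{t\to\infty}\dH\bigl(\cW,t^{-1}(\cX_t-x)\bigr)=0\Bigr]=1 .
\]
\end{theorem}

We obtain the theorem from the following quantitative statement.

\begin{proposition}\label{prop:quant}
For every $\epsilon\in(0,1)$ there are $C,\Gamma>0$ such that, for all $t>0$,
\begin{equation}\label{eq:quant}
\sup_{x\in\R^d}\PP_x\bigl[\dH\bigl(\cW,t^{-1}(\cX_t-x)\bigr)>\epsilon\bigr]\le C\me^{-\Gamma t},
\end{equation}
and, with $H_t$ the convex hull of $\cX_t$,
\begin{equation}\label{eq:hull}
\inf_{x\in\R^d}\PP_x\bigl[(1-\epsilon)\cW\subset t^{-1}(H_t-x)\subset(1+\epsilon)\cW\bigr]\ge 1-C\me^{-\Gamma t}.
\end{equation}
\end{proposition}

Every continuous periodic $g\ge0$ with $g\not\equiv0$ satisfies \eqref{eq:hyp}. These results therefore contain Theorem~1.1 and Proposition~1.2 of \cite{AAL}, where $g$ is H\"older continuous. They also cover the merely continuous case, which is conjectured there.

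\subsection{Connection to F-KPP equations}

In \cite{AAL} the shape is built from the Fisher-KPP (F-KPP) equation $\partial_tq=\frac12\Delta q+g(q-q^2)$, which is tied to the $g$-BBM by McKean's formula \cite{McKean}. Suppose that $g$ is H\"older continuous, and let $e\in S^{d-1}$ and $\lambda>0$. By \cite[Theorem 4.11.1]{Pinsky}, there are a real number $\gamma(e,\lambda)$, the principal eigenvalue, and a strictly positive periodic function $\psi\in C^2(\R^d)$ such that
\begin{equation}\label{eq:eigen}
\tfrac12\Delta\psi+\lambda e\cdot\nabla\psi+\bigl(\tfrac12\lambda^2+g\bigr)\psi=\gamma(e,\lambda)\psi .
\end{equation}
The \emph{front speed} and its \emph{Wulff shape} are
\[
c^*(e):=\inf_{\lambda>0}\frac{\gamma(e,\lambda)}{\lambda},\qquad
\cW(c^*):=\bigcap_{e\in S^{d-1}}\{y\in\R^d:y\cdot e\le c^*(e)\}.
\]
None of these objects enters our proof of Theorem~\ref{thm:shape}. They can be recovered afterwards, as follows. For $p\in\R^d$, set
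\[
\Lambda(p):=\limsup_{t\to\infty}\frac1t\log\EE_0\Bigl[\sum_{v\in\cN_t}\exp(p\cdot X_t(v))\Bigr].
\]

\begin{proposition}\label{prop:wulff}
Assume \eqref{eq:hyp}. For every $e\in S^{d-1}$,
\[
\max_{y\in\cW}y\cdot e=\min_{\lambda>0}\frac{\Lambda(\lambda e)}{\lambda}.
\]
If $g$ is H\"older continuous, then $\Lambda(\lambda e)=\gamma(e,\lambda)$. In that case $c^*$ is the support function of $\cW$, and $\cW=\cW(c^*)$.
\end{proposition}

Together with \eqref{eq:hull}, this also gives the half-space estimates of \cite[Propositions 1.3 and 1.4]{AAL}, in all directions at once.

\subsection{Proof overview and main ideas}

For $z\in\Z^d$ and $t\ge 0$, let
\[
N_t(z):=\#\{v\in\cN_t:X_t(v)\in z+Q\},\qquad a_t(z):=\inf_{x\in Q}\EE_x[N_t(z)].
\]
We define the shape by
\begin{equation}\label{eq:W}
\cV:=\{z/t:\ t>0,\ z\in\Z^d,\ a_t(z)>1\},\qquad \cW:=\overline{\cV}.
\end{equation}
The infimum over starting points makes $a$ supermultiplicative, and this makes $\cW$ convex. The theorem then reduces to two estimates.

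\begin{proposition}\label{prop:upper}
For every $\epsilon>0$ there are $C,\Gamma>0$ such that, for all $t>0$,
\[
\sup_{x\in\R^d}\PP_x\bigl[\cX_t-x\not\subset(1+\epsilon)t\cW\bigr]\le C\me^{-\Gamma t}.
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
For every $y\in\cW$ and $\epsilon>0$ there are $C,\Gamma>0$ such that, for all $t>0$,
\[
\sup_{x\in\R^d}\PP_x\bigl[(\cX_t-x)\cap tB(y,\epsilon)=\emptyset\bigr]\le C\me^{-\Gamma t}.
\]
\end{proposition}

The first estimate comes from waiting. There is a time $\ell$ in which the mean population of a cell at least doubles. If $a_t(z)>2^{-k}$, then after $k$ such periods the mean exceeds one, so $z\in(t+k\ell)\cW$ by definition. Cells far outside $t\cW$ thus have exponentially small means. For the second estimate, the condition $a_\tau(z)>1$ says that the particles which advance by $z$ in each period of length $\tau$ form a supercritical branching process. Its survivors travel at velocity $z/\tau$.

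The proof in \cite{AAL} starts instead from $\cW(c^*)$, and has to show that these speeds are attained. It does so through the eigenfunctions in \eqref{eq:eigen}, a Girsanov transform and a uniform G\"artner-Ellis theorem. It then passes from half-spaces to the convex hull by approximating Wulff shapes, and from the hull to the particles by way of extreme points and Carath\'eodory's theorem. With the definition \eqref{eq:W}, supercriticality holds by construction and concerns cells rather than half-spaces, so all of these steps disappear.

\subsection{Literature review and related results}

Shape theorems for homogeneous branching random walks are due to Biggins \cite{Biggins78}. In the periodic setting, Lubetzky, Thornett and Zeitouni \cite{LTZ} studied the maximum of BBM for $d=1$, and Hebbar, Koralov and Nolen \cite{HKN} found sharp moment asymptotics in all dimensions. Bulinskaya \cite{Bulinskaya} described the propagation of branching random walks on $\Z^d$ with periodic branching sources. Arellano Arias \cite{Arellano} recently extended the method of \cite{AAL} to periodic branching diffusions with H\"older continuous rates, and proved that the shape is strictly convex with $C^2$ boundary. We do not treat those questions. For the F-KPP equation, spreading in periodic media goes back to G\"artner and Freidlin \cite{GF}; see also \cite{Weinberger,Rossi}. The bound $c^*\ge\sqrt{2\bar g}$ is known from \cite{BHR}.

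The closest earlier work in method is that of Comets and Popov \cite{CP} on branching random walks in random environment. They use subadditivity to obtain a concave growth exponent for the expected local population, and their shape is the set on which this exponent is nonnegative. Definition \eqref{eq:W} is a version of that idea in which no exponent has to be constructed. Embedded supercritical processes have been a standard tool since \cite{Kingman,Biggins77}. The use of supermultiplicativity and convex separation in large deviations, which lies behind Appendix~\ref{app:wulff}, goes back to \cite{Lanford,BZ}. Two further steps are shared with \cite{AAL}, and are proved again here: the interpolation between integer times, and the classical device of restarting from the many particles present at an early time (see also \cite{Roberts}).

\subsection{Structure of the paper}

Section~\ref{sec:prelim} establishes the basic properties of $a_t(z)$ and $\cW$. Section~\ref{sec:estimates} proves Propositions~\ref{prop:upper} and~\ref{prop:lower}, and Section~\ref{sec:proof} deduces Proposition~\ref{prop:quant} and Theorem~\ref{thm:shape}. Appendix~\ref{app:wulff}, on which nothing else depends, proves Proposition~\ref{prop:wulff}.

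\section{Prerequisites}\label{sec:prelim}

Under $\bP_x$, with expectation $\bE_x$, let $(B_t)_{t\ge0}$ be a Brownian motion started at $x$, and let $p_t(y):=(2\pi t)^{-d/2}\me^{-|y|^2/2t}$. Constants may change from line to line, but never depend on $x$ or $t$. We use the \emph{branching property} freely: given the past up to time $s$, the particles of $\cN_s$ start independent $g$-BBMs from their current positions.

\subsection{Many-to-one lemma}

The following identity is standard (see \cite{HR}). We recall its proof, which needs no regularity of $g$.

\begin{lemma}\label{lem:mto}
For every measurable $F:C([0,t],\R^d)\to[0,\infty)$,
\[
\EE_x\Bigl[\sum_{v\in\cN_t}F\bigl((X_s(v))_{s\le t}\bigr)\Bigr]=\bE_x\Bigl[\me^{\int_0^tg(B_s)\,ds}F\bigl((B_s)_{s\le t}\bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
The position along a fixed line of descent is a Brownian motion $B$. Given $B$, the branching times on this line form a Poisson process of intensity $g(B_s)\,ds$. Its member of generation $n$ is therefore alive at time $t$ with conditional probability $\me^{-G}G^n/n!$, where $G=\int_0^tg(B_s)\,ds$. Generation $n$ has $2^n$ members, and $\sum_n2^n\me^{-G}G^n/n!=\me^{G}$.
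\end{proof}

The exponential weight in the lemma lies between $1$ and $\me^{bt}$. We also need one second moment. A $g$-BBM is obtained from a BBM of constant rate $b$ by deleting one child, at each branching at a point $y$, with probability $1-g(y)/b$. Hence $\#\cN_t$ is dominated by a geometric variable of mean $\me^{bt}$, and
\begin{equation}\label{eq:second}
\EE_x[(\#\cN_t)^2]\le2\me^{2bt}.
\end{equation}

\subsection{The mean counts $a_t(z)$ and the set $\cW$}

\begin{lemma}\label{lem:a}
There are $C,c>0$ such that, for all $s,t>0$ and $z,w\in\Z^d$:
\begin{enumerate}[(i)]
\item $a_{t+s}(z+w)\ge a_t(z)\,a_s(w)$;
\item $\EE_x[N_t(z)]\le C\,a_{t+1}(z)$ whenever $x\in Q$ and $t\ge1$;
\item $a_{t+2}(z)\ge c\,\me^{\bar gt}\,\bP_0[B_t\in z+Q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By periodicity, each particle in $z+Q$ at time $t$ has on average at least $a_s(w)$ descendants in $z+w+Q$ at time $t+s$.

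(ii) Let $x,x'\in Q$ and $u(y):=\EE_y[N_{t-1}(z)]$. The branching property at times $1$ and $2$, together with Lemma~\ref{lem:mto}, gives
\[
\EE_x[N_t(z)]\le\me^b\int p_1(y-x)u(y)\,dy,\qquad \EE_{x'}[N_{t+1}(z)]\ge\int p_2(y-x')u(y)\,dy .
\]
Since $|y-x'|^2\le2|y-x|^2+2d$, we have $p_1(y-x)\le(2\me)^{d/2}p_2(y-x')$. Now take the infimum over $x'$.

(iii) Let $x\in Q$. In the formula for $\EE_x[N_{t+2}(z)]$ given by Lemma~\ref{lem:mto}, keep only the integral of $g$ over $[1,t+1]$, and only the paths with
\[
B_1\in Q,\qquad B_{t+1}-B_1\in z+Q,\qquad B_{t+2}\in z+Q .
\]
Let $c_1:=\min_{[-2,2]^d}p_1$. The density of $B_1$ on $Q$ is at least $c_1$. The first two conditions place $B_{t+1}$ in $z+[0,2)^d$, and from there the third holds with probability at least $c_1$. Hence
\[
\EE_x[N_{t+2}(z)]\ge c_1^2\,\bE_0\Bigl[\mathbf 1_{\{B_t\in z+Q\}}\int_Q\me^{\int_0^tg(y+B_s)\,ds}\,dy\Bigr].
\]
By periodicity, $\int_Qg(y+B_s)\,dy=\bar g$ for every $s$. By Jensen's inequality, the integral over $Q$ is therefore at least $\me^{\bar gt}$.
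\end{proof}

\begin{lemma}\label{lem:W}
The set $\cW$ in \eqref{eq:W} is compact and convex, and $B(0,\sqrt{2\bar g})\subset\cW\subset B(0,\sqrt{2b})$. Moreover, $a_\ell(0)\ge2$ for some $\ell>0$.
\end{lemma}

\begin{proof}
Suppose that $a_t(z)>1$ and $a_s(w)>1$. By Lemma~\ref{lem:a}(i), $(jz+kw)/(jt+ks)\in\cV$ for all integers $j,k\ge1$. These points are dense in the segment from $z/t$ to $w/s$, so $\cW$ is convex. Also
\[
1<a_{kt}(kz)\le\me^{bkt}\,\bP_0[B_{kt}\in kz+Q]=\exp\bigl(kt\bigl(b-\tfrac12|z/t|^2\bigr)+o(k)\bigr)\quad\text{as }k\to\infty,
\]
so $|z/t|\le\sqrt{2b}$. Finally, let $|y|<\sqrt{2\bar g}$, and let $z_t\in\Z^d$ be such that $ty\in z_t+Q$. By Lemma~\ref{lem:a}(iii),
\[
a_{t+2}(z_t)\ge\exp\bigl(t\bigl(\bar g-\tfrac12|y|^2\bigr)+o(t)\bigr)\longrightarrow\infty\quad\text{as }t\to\infty .
\]
Thus $y=\lim z_t/(t+2)$ belongs to $\cW$. The case $y=0$ provides $\ell$.
\end{proof}

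\subsection{Interpolation}

\begin{lemma}\label{lem:interp}
For every $x\in\R^d$, $\PP_x$-almost surely, $\sup_{t\in[n,n+1]}\dH(\cX_t,\cX_n)\le n^{2/3}$ for all sufficiently large integers $n$.
\end{lemma}

\begin{proof}
Every particle has descendants at all later times. So if the bound fails for $n$, some $v\in\cN_{n+1}$ satisfies $\sup_{t\in[n,n+1]}|X_t(v)-X_n(v)|>n^{2/3}$. By Lemma~\ref{lem:mto} and the reflection principle, this has probability at most $\me^{b(n+1)}\cdot2d\exp(-n^{4/3}/(2d))$. The Borel-Cantelli lemma applies.
\end{proof}

\section{The Upper and Lower Estimates}\label{sec:estimates}

In both proofs it is enough to consider large $t$, since $C$ may be increased.

\subsection{Proof of Proposition \ref{prop:upper}: the Upper Estimate}

Take $\ell$ from Lemma~\ref{lem:W}, and let $k\ge0$ be an integer. If $a_t(z)>2^{-k}$, then $a_{t+k\ell}(z)\ge a_t(z)a_\ell(0)^k>1$, and so $z\in(t+k\ell)\cW$. In other words,
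\[
a_t(z)\le2^{-k}\qquad\text{for all }z\in\Z^d\setminus(t+k\ell)\cW .
\]
The sets $(t+k\ell)\cW$ increase to $\R^d$ as $k\to\infty$, and $\cW$ is bounded. Hence, for $t\ge1$ and integers $j\ge0$,
\begin{equation}\label{eq:sum}
\sum_{z\in\Z^d\setminus(t+j\ell)\cW}a_t(z)\le\sum_{k\ge j}2^{-k}\,\#\bigl(\Z^d\cap(t+(k+1)\ell)\cW\bigr)\le C(t+j)^d2^{-j}.
\end{equation}

By periodicity we may assume that $x\in Q$. Let $j:=\lfloor\epsilon t/(2\ell)\rfloor$. We apply Markov's inequality, Lemma~\ref{lem:a}(ii), and \eqref{eq:sum} at time $t+1$. Outside an event of probability at most $C(t+1+j)^d2^{-j}\le C\me^{-\Gamma t}$, every cell $z+Q$ occupied at time $t$ then has $z\in(t+1+\epsilon t/2)\cW$. A particle $v$ in such a cell satisfies $X_t(v)-x\in z+[-1,1]^d$. For large $t$ we have $[-1,1]^d\subset(\epsilon t/2-1)\cW$, and so $X_t(v)-x\in(1+\epsilon)t\cW$ by convexity.\qed

\subsection{Proof of Proposition \ref{prop:lower}: the Lower Estimate}

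Since $\cV$ is dense in $\cW$, we may assume that $y=z/\tau$ with $m:=a_\tau(z)>1$. For $\delta\in(0,1)$ and integers $n\ge0$ we have $(1-\delta)^n\le1-\delta n+\delta^2n^2/2$. So, by \eqref{eq:second},
\[
\EE_x\bigl[(1-\delta)^{N_\tau(z)}\bigr]\le1-m\delta+\me^{2b\tau}\delta^2\qquad\text{for all }x\in Q.
\]
For small $\delta$ the right-hand side is less than $\theta:=1-\delta$. Thus there are $\theta,\rho\in(0,1)$ with
\begin{equation}\label{eq:gf}
\EE_x\bigl[\theta^{N_\tau(z)}\bigr]\le\rho\theta\qquad\text{for all }x\in Q .
\end{equation}
We iterate this inequality in two ways.

First, let $x\in Q$. Condition on the process at time $k\tau$, and count only the descendants of the particles then in $kz+Q$. By \eqref{eq:gf}, periodicity and the branching property,
\[
\EE_x\bigl[\theta^{N_{(k+1)\tau}((k+1)z)}\bigr]\le\EE_x\bigl[\theta^{N_{k\tau}(kz)}\bigr]\le\dots\le\theta .
\]
In particular $\PP_x[N_{k\tau}(kz)=0]\le\theta$. Using periodicity again,
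\begin{equation}\label{eq:survive}
\PP_x\bigl[\cX_{k\tau}\cap B(x+kz,\sqrt d)=\emptyset\bigr]\le\theta\qquad\text{for all }x\in\R^d\text{ and }k\ge0 .
\end{equation}

Second, $\#\cN_\tau\ge N_\tau(z)$, so \eqref{eq:gf} and periodicity give $\EE_x[\theta^{\#\cN_\tau}]\le\rho\theta$ for every $x\in\R^d$. Since $\#\cN_{k\tau}\ge1$, it follows that
\[
\EE_x\bigl[\theta^{\#\cN_{(k+1)\tau}}\bigr]\le\EE_x\bigl[(\rho\theta)^{\#\cN_{k\tau}}\bigr]\le\rho\,\EE_x\bigl[\theta^{\#\cN_{k\tau}}\bigr].
\]
As the population never decreases, we obtain
\begin{equation}\label{eq:many}
\EE_x\bigl[\theta^{\#\cN_s}\bigr]\le\rho^{\lfloor s/\tau\rfloor}\qquad\text{for all }x\in\R^d\text{ and }s\ge0 .
\end{equation}

Now fix $\eta\in(0,1)$ with $3\sqrt{2b}\,\eta<\epsilon$, and write $t=s+k\tau$ with $k\ge0$ an integer and $s\in[\eta t,\eta t+\tau)$. Apply \eqref{eq:survive} to the independent processes started by the particles of $\cN_s$, and then use \eqref{eq:many}. With probability at least $1-\rho^{\lfloor s/\tau\rfloor}$, some $v\in\cN_t$ satisfies
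\[
|X_t(v)-X_s(v)-kz|\le\sqrt d .
\]
By Proposition~\ref{prop:upper}, with probability at least $1-C\me^{-\Gamma s}$ we also have $\cX_s-x\subset2s\cW\subset B(0,2\sqrt{2b}\,s)$. Since $kz=ty-sy$ and $|y|\le\sqrt{2b}$, on both events
\[
|X_t(v)-x-ty|\le3\sqrt{2b}\,s+\sqrt d\le\epsilon t
\]
for large $t$. Both exceptional probabilities are exponentially small in $t$, because $s\ge\eta t$.\qed

\section{The proof of Theorem \ref{thm:shape} and Proposition \ref{prop:quant}}\label{sec:proof}

\begin{proof}[Proof of Proposition \ref{prop:quant}]
Write $E_t:=t^{-1}(\cX_t-x)$, and cover $\cW$ by finitely many balls of radius $\epsilon/2$ centred in $\cW$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, outside an event of probability at most $C\me^{-\Gamma t}$, the set $E_t$ lies in $(1+\epsilon/\sqrt{2b})\cW$ and meets each of these balls. Then $\dH(\cW,E_t)\le\epsilon$, which proves \eqref{eq:quant}.

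On $S^{d-1}$, the support function of $\cW$ is at least $\sqrt{2\bar g}$, and it differs from that of $E_t$ by at most $\dH(\cW,E_t)$. So the inclusions in \eqref{eq:hull} hold whenever $\dH(\cW,E_t)\le\epsilon\sqrt{2\bar g}$, and \eqref{eq:hull} follows from \eqref{eq:quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The stated properties of $\cW$ are in Lemma~\ref{lem:W}. By \eqref{eq:quant} and the Borel-Cantelli lemma, almost surely $\dH(n\cW,\cX_n-x)=o(n)$ along the integers. With $n=\lfloor t\rfloor$, Lemma~\ref{lem:interp} then gives, almost surely for large $t$,
\[
\dH(t\cW,\cX_t-x)\le\sqrt{2b}+\dH(n\cW,\cX_n-x)+n^{2/3}=o(t).\qedhere
\]
\end{proof}

\appendix

\section{Appendix: Identification of the Wulff shape}\label{app:wulff}

\begin{proof}[Proof of Proposition \ref{prop:wulff}]
Fix $e\in S^{d-1}$, and let $h:=\max_{y\in\cW}y\cdot e>0$. If $a_t(z)>1$, then $\EE_0[N_{kt}(kz)]>1$ for every $k\ge1$. Letting $k\to\infty$ shows that $\Lambda(\lambda e)\ge\lambda z\cdot e/t$. Hence $\Lambda(\lambda e)\ge\lambda h$ for all $\lambda>0$.

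To find a $\lambda$ for which equality holds, consider the planar set
\[
D:=\bigl\{(z\cdot e-ht,\,r):\ t>0,\ z\in\Z^d,\ r\in\R,\ a_t(z)>\exp(r)\bigr\}.
\]
It is closed under addition by Lemma~\ref{lem:a}(i), and it misses the quadrant $(0,\infty)^2$ by the definition of $\cW$. Its convex hull misses the quadrant too. Indeed, a convex combination lying in this open set can be perturbed to have rational weights, and clearing denominators then gives a point of $D$ in the quadrant. Separating these two convex sets, we find $\lambda,\mu\ge0$, not both zero, with $\lambda u+\mu r\le0$ for all $(u,r)\in D$. The set $D$ has points with $u>0$, because $a_3(z)>0$ for every $z$. It has points with $r>0$, because $a_\ell(0)\ge2$. So $\lambda$ and $\mu$ are both positive, and we may take $\mu=1$. This says that
\[
a_t(z)\le\exp\bigl(\lambda(ht-z\cdot e)\bigr)\qquad\text{for all }t>0\text{ and }z\in\Z^d .
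\]
By Lemma~\ref{lem:a}(ii), for $t\ge1$ each cell therefore contributes at most $C\exp(\lambda ht)$ to the expectation $\EE_0[\sum_{v\in\cN_t}\exp(\lambda e\cdot X_t(v))]$. For fixed $R$, the ball $B(0,Rt)$ meets $O(t^d)$ cells. By Lemma~\ref{lem:mto}, the particles outside this ball contribute at most
\[
\exp(bt-Rt)\,\bE_0\bigl[\exp\bigl((\lambda+1)|B_t|\bigr)\bigr]\le2^d\exp\bigl(t\bigl(b-R+\tfrac d2(\lambda+1)^2\bigr)\bigr),
\]
which is bounded in $t$ if $R$ is large. Thus $\Lambda(\lambda e)\le\lambda h$, and the first assertion follows.

Now let $g$ be H\"older continuous and let $\lambda>0$ be arbitrary. Write $\gamma=\gamma(e,\lambda)$, and take $\psi$ from \eqref{eq:eigen}. The function $f(y):=\exp(\lambda e\cdot y)\psi(y)$ solves $\frac12\Delta f+gf=\gamma f$. By It\^o's formula, $f(B_t)\exp(\int_0^tg(B_s)\,ds-\gamma t)$ is a local martingale. It is a martingale, since on $[0,T]$ it is dominated by a multiple of the integrable variable $\exp(\lambda\sup_{s\le T}|B_s|)$. Lemma~\ref{lem:mto} now gives
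\[
\EE_0\Bigl[\sum_{v\in\cN_t}f(X_t(v))\Bigr]=\psi(0)\exp(\gamma t).
\]
Since $\psi$ lies between two positive constants, $\Lambda(\lambda e)=\gamma(e,\lambda)$, and therefore $h=c^*(e)$. Finally, a compact convex set is the intersection of its supporting half-spaces, so $\cW=\cW(c^*)$.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{AAL}
L.~Addario-Berry, A.~Arellano Arias, and J.~Lin.
\newblock A shape theorem for BBM in a periodic environment.
\newblock arXiv:2507.10515, 2025. Version dated July 13, 2026.

\bibitem{Arellano}
A.~Arellano Arias.
\newblock A shape theorem for periodic branching diffusion.
\newblock arXiv:2608.17031, 2026.

\bibitem{BZ}
R.~R. Bahadur and S.~L. Zabell.
\newblock Large deviations of the sample mean in general vector spaces.
\newblock {\em Ann. Probab.}, 7(4):587--621, 1979.

\bibitem{BHR}
H.~Berestycki, F.~Hamel, and L.~Roques.
\newblock Analysis of the periodically fragmented environment model. II. Biological invasions and pulsating travelling fronts.
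\newblock {\em J. Math. Pures Appl. (9)}, 84(8):1101--1146, 2005.

\bibitem{Biggins77}
J.~D. Biggins.
\newblock Chernoff's theorem in the branching random walk.
\newblock {\em J. Appl. Probab.}, 14(3):630--636, 1977.

\bibitem{Biggins78}
J.~D. Biggins.
\newblock The asymptotic shape of the branching random walk.
\newblock {\em Adv. in Appl. Probab.}, 10(1):62--84, 1978.

\bibitem{Bulinskaya}
E.~Vl. Bulinskaya.
\newblock Propagation of branching random walk on periodic graphs.
\newblock {\em Trudy Mat. Inst. Steklova}, 324:73--82, 2024.

\bibitem{CP}
F.~Comets and S.~Popov.
\newblock Shape and local growth for multidimensional branching random walks in random environment.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 3:273--299, 2007.

\bibitem{GF}
J.~G\"artner and M.~I. Freidlin.
\newblock The propagation of concentration waves in periodic and random media.
\newblock {\em Dokl. Akad. Nauk SSSR}, 249(3):521--525, 1979.

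\bibitem{HR}
S.~C. Harris and M.~I. Roberts.
\newblock The many-to-few lemma and multiple spines.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 53(1):226--242, 2017.

\bibitem{HKN}
P.~Hebbar, L.~Koralov, and J.~Nolen.
\newblock Asymptotic behavior of branching diffusion processes in periodic media.
\newblock {\em Electron. J. Probab.}, 25:Paper No. 126, 2020.

\bibitem{Kingman}
J.~F.~C. Kingman.
\newblock The first birth problem for an age-dependent branching process.
\newblock {\em Ann. Probab.}, 3(5):790--801, 1975.

\bibitem{Lanford}
O.~E. Lanford.
\newblock Entropy and equilibrium states in classical statistical mechanics.
\newblock In {\em Statistical Mechanics and Mathematical Problems}, volume~20 of {\em Lecture Notes in Physics}, pages 1--113. Springer, 1973.

\bibitem{LTZ}
E.~Lubetzky, C.~Thornett, and O.~Zeitouni.
\newblock Maximum of branching Brownian motion in a periodic environment.
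\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 58(4):2065--2093, 2022.

\bibitem{McKean}
H.~P. McKean.
\newblock Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov.
\newblock {\em Comm. Pure Appl. Math.}, 28(3):323--331, 1975.

\bibitem{Pinsky}
R.~G. Pinsky.
\newblock {\em Positive Harmonic Functions and Diffusion}.
\newblock Cambridge University Press, 1995.

\bibitem{Roberts}
M.~I. Roberts.
\newblock A simple path to asymptotics for the frontier of a branching Brownian motion.
\newblock {\em Ann. Probab.}, 41(5):3518--3541, 2013.

\bibitem{Rossi}
L.~Rossi.
\newblock The Freidlin-G\"artner formula for general reaction terms.
\newblock {\em Adv. Math.}, 317:267--298, 2017.

\bibitem{Weinberger}
H.~F. Weinberger.
\newblock On spreading speeds and traveling waves for growth and migration models in a periodic habitat.
\newblock {\em J. Math. Biol.}, 45(6):511--548, 2002.

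\end{thebibliography}

\end{document}
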